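\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Free circle actions on highly connected manifolds\\ of odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to almost diffeomorphism, the $(n-1)$-connected $(2n+1)$-manifolds that admit free circle actions when $n\equiv 5,6 \bmod 8$ and when $n=7$, with no assumption on the homology. We also solve the problem for almost parallelizable manifolds for every $n\geq 4$, and for manifolds with torsion free homology for every $n\equiv 3\bmod 4$.

\begin{description}
\item[2020 Mathematics subject classification:] 57S15 (57R19, 57R65)
\item[Key words and phrases:] circle actions, highly connected manifolds, quadratic linking forms, complete intersections
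\end{description}
\end{abstract}

\section{Introduction}

Manifolds and actions are smooth. Manifolds are oriented, and closed unless the context indicates a boundary. We fix $n\geq 4$ and put $m=\lfloor n/2\rfloor$. The letter $M$ denotes an $(n-1)$-connected $(2n+1)$-manifold, and $b$ its $n$-th Betti number. We write $M\approx M'$ (\textsl{almost diffeomorphic}) if $M\#\Sigma$ is diffeomorphic to $\pm M'$ for some homotopy sphere $\Sigma$. Such manifolds are in particular homeomorphic.

\head{Definition 1.1.} The manifold $M$ is \textsl{admissible} if it is almost diffeomorphic to a manifold with a free circle action.

\head{Problem 1.2.} Which $(n-1)$-connected $(2n+1)$-manifolds are admissible?

\medskip

The corresponding problem was solved for $n=2$ by Duan and Liang \cite{DL} and for $n=3$ by Jiang \cite{J}, in both cases even up to diffeomorphism. For general $n$ the diffeomorphism version contains the open question of which homotopy spheres carry free circle actions \cite{MY,Br,BQ}. The closest earlier work for $n\geq4$ is that of Jiang and Su \cite{JS}, who solved Problem 1.2 when $n\equiv 5,7\bmod 8$ and $H_n(M)$ is torsion free. See \cite{D,GR} for connected sums of products of spheres, and \cite{X,R} for other $7$-manifolds. Here we allow torsion and consider all $n$.

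The obstructions to a stable framing of $M$ away from a point are $\alpha(M):H_n(M)\to\pi_{n-1}(SO)$ and, when $\alpha(M)=0$, a class $\beta(M)\in H^{n+1}(M;\pi_n(SO))$. If both vanish, $M$ is \textsl{almost parallelizable}. This is automatic for $n\equiv5,6\bmod 8$. For $n=4j-1$ we have $\alpha(M)=0$ and $\pi_n(SO)=\Z$. In this case let $a_j=2$ for odd $j$ and $a_j=1$ for even $j$, and let
\[
D=\text{the denominator of }a_jB_j/4j,
\]
where $B_j$ is the $j$-th Bernoulli number. Thus $D=240,252,480$ for $n=7,11,15$.

The answers involve the following manifolds. Let $P_r=\#_rS^n\times S^{n+1}$, and let $V$ be the unit tangent bundle of $S^{n+1}$. For odd $n$ and $l\in\pi_n(SO)$, with $l$ even if $n=7$, define:

\begin{quote}
$S_{k,l}$ ($k\geq0$ even), the total space of the linear $S^n$-bundle over $S^{n+1}$ with Euler number $k$ and stable class $l$;

$A_{k,l}$ ($k\geq1$), the boundary of the plumbing of a chain of $k-1$ disc bundles of rank $n+1$ over $S^{n+1}$, each of Euler number $-2$, the first having stable class $l$ and the others being stably trivial.
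\end{quote}

\noindent Both have $H_n\cong\Z_k$, where $\Z_0=\Z$, and $A_{1,l}=S^{2n+1}$. Put $\kappa=2$ for $n\equiv1\bmod4$, $\kappa=4$ for $n\equiv3\bmod 8$, and $\kappa=8$ for $n\equiv7\bmod8$.

\head{Theorem 1.3.} Let $n$ be odd. If $n\equiv1\bmod 8$ assume that $M$ is almost parallelizable, and if $n\equiv3\bmod4$ assume that $\beta(M)$ is divisible by $D$. Then $M$ is admissible if and only if
\[
M\approx P_{2r}\#A_{k,l}\quad(k\geq1)\qquad\text{or}\qquad M\approx P_{2r}\#S_{k,l}\quad(k\geq 0,\ \kappa\mid k),
\]
where $r\geq0$, $l=0$ for $n\equiv1\bmod4$, and $l\in D\Z$ for $n\equiv3\bmod 4$.

For $n\equiv3\bmod4$ the assumption on $\beta(M)$ is itself necessary for admissibility if, for each prime $p\mid D$, the order of the torsion subgroup of $H_n(M)$ is either prime to $p$ or divisible by $p^{(n+1)/(2p-2)}$. This includes all torsion free $M$.

\medskip

In general the divisibility of $\beta(M)$ is not necessary. In dimension $15$ we determine exactly how it fails.

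\head{Theorem 1.4.} A $6$-connected $15$-manifold is admissible if and only if it is almost diffeomorphic to $P_{2r}\#S_{0,l}$ with $240\mid l$, or to $P_{2r}\#A_{k,l}$ with
\[
80\mid l\ \text{ if }k\equiv\pm3\bmod 9,\qquad 240\mid l\ \text{ otherwise.}
\]

For even $n$ the relevant invariant is Wall's class $\varphi(M)\in H_n(M)\otimes\Z_2$, which records normal bundles of $(n+1)$-spheres. It is defined in Section 4.

\head{Theorem 1.5.} Let $n$ be even.

i) An almost parallelizable $M$ is admissible if and only if $M\approx P_r$ or $M\approx P_{2r}\#V$ for some $r\geq0$.

ii) Let $n\equiv2,4\bmod8$ and $n\geq10$. If $M$ is admissible, then $H_n(M)$ is free, and $\varphi(M)=0$ or $b$ is odd. Conversely, $M$ with $H_n(M)$ free is admissible if $\varphi(M)=0$, or if $b$ is odd and $\varphi(M)$ is the reduction of an element of $\ker\alpha(M)$.

\medskip

Problem 1.2 is thus solved completely for $n\equiv5,6\bmod8$ and for $n=7$. We do not solve it for all $n$; the remaining cases are listed in Remark 5.3.

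Section 2 studies the orbit spaces. Sections 3 and 4 identify the circle bundles over them, for odd and even $n$ respectively. Section 5 contains the proofs of the theorems and two applications.

\section{The orbit spaces}

Let $\Theta$ be the class of pairs $(N,t)$, with $N$ a $2n$-manifold and $t\in H^2(N)$, such that $t:N\to\CP^\infty$ is $n$-connected. Let $L$ be the line bundle with $c_1(L)=t$, and $\pi:N_t\to N$ its circle bundle. Since $N_t$ is the homotopy fibre of $t$, the manifolds $M$ with a free circle action are exactly the $N_t$ with $(N,t)\in\Theta$. Stably $TN_t=\pi^*TN$.

\head{Lemma 2.1.} Let $(N,t)\in\Theta$. Then $H_*(N)$ is free.

i) Let $n$ be odd and $k=\langle t^n,[N]\rangle$. Then $H^{n+1}(N)=\Z x$ with $\langle t^mx,[N]\rangle=1$ and $t^{m+1}=kx$. The group $H_n(N)\cong\Z^{2r}$ is the image of $\pi_n(N_t)$, and $H^{n+1}(N_t)\cong\Z_k\oplus\Z^{2r}$, with $\Z_k$ generated by $g=\pi^*x$.

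ii) Let $n$ be even. Then $h=t^m\cap[N]$ is primitive in the unimodular lattice $H_n(N)$. The projection and the transfer $\pi^!$ give isomorphisms $H_n(N_t)\cong h^\perp$ and $H_n(N)/\Z h\cong H_{n+1}(N_t)$.

\head{Proof.} Below degree $n$ the homology of $N$ is that of $\CP^\infty$. Duality and the universal coefficient theorem give the groups above degree $n$ and show that $H_n(N)$ is free. For odd $n$ its rank is even, as the intersection form is skew. The rest is read off from the Gysin sequence. $\square$

\medskip

For the remainder of this section $n=2m+1$. We need the following facts from \cite{F}. The ring $KO(\CP^s)$ is generated by $\omega=L_\R-2$, whose complexification is $L+L^{-1}-2$, and $\widetilde{KO}{}^{-1}(\CP^s)=0$. On $\CP^{2j}$ the only relation is $\omega^{j+1}=0$, and $a_j\omega^j$ is pulled back from a generator of $\widetilde{KO}(S^{4j})$. On $\CP^{2j-1}$ one adds the relation $a_j\omega^j=0$.

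In particular, every stable real bundle on $\CP^s$ underlies a finite sum $\xi=\sum c_iL^i$ of tensor powers of $L$, with $c_i\in\Z$. Put
\[
c(\xi)=\sum_{i\text{ odd}}c_i,\qquad d=c(\xi)-n-1,\qquad \varepsilon=\binom{d+m+1}{m+1}\bmod 2 .
\]
We say that $(N,t)$ has \textsl{type} $\xi$ if $\delta=TN-\xi$ is stably trivial on the $n$-skeleton. A pair in $\Theta$ has a type if and only if $\alpha(N_t)=0$. Indeed, by Lemma 2.1 there is an $n$-connected map $\CP^m\vee\bigvee S^n\to N$ in which the spheres lift to $N_t$.

For $n=4j-1$ let $\beta(\delta)\in H^{n+1}(N)$ be the primary obstruction of $\delta$, and put $l=\langle t^m\beta(\delta),[N]\rangle$. This is a characteristic number, since $p_j(\delta)=\pm a_j(2j-1)!\,\beta(\delta)$ \cite{K1}. We have
\begin{equation}
\beta(N_t)=lg,\quad\text{and replacing $\xi$ by $\xi\pm a_j\omega^j$ changes $l$ by $\pm k$.}\tag{2.1}
\end{equation}
For $n\equiv1\bmod4$ we put $l=0$.

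Let $T_i(\xi)$ be the coefficient of $t^i$ in the Todd class of $\xi$. For each prime $p$ the number $p^{\lfloor i/(p-1)\rfloor}T_i(\xi)$ is $p$-integral \cite[\S1.7]{H}. We use the following instance of the relation between Todd and Wu classes \cite{AH}:
\begin{equation}
2^iT_i(\xi)\equiv\binom{c(\xi)-i-1}{i}\bmod 2,\qquad v_{2i}(\xi)=\binom{c(\xi)-i-1}{i}t^i.\tag{2.2}
\end{equation}
To check it, let $u=t+t^2+t^4+\cdots\in\Z_2[[t]]$. Then $u+u^2=t=Sq(u)$, and $(1-e^{-2t})/2$ reduces to $u$. Hence the Todd class of $L^s$, evaluated at $2t$, reduces to $t/u=1+u$ for odd $s$ and to $1$ for even $s$. This is also the total Wu class of $L^s$. Finally $dt=du$, so the coefficient of $t^i$ in $(1+u)^c$ is the residue of $(1+u)^{c-i-1}u^{-i-1}du$.

The next lemma extends the integrality argument of \cite[Lemma 4.1]{JS}, which is the case $k=0$ of part i).

\head{Lemma 2.2.} Let $(N,t)\in\Theta$ have type $\xi$.

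i) If $n\equiv3\bmod4$, then for each prime $p\mid D$,
\[
\ord_p l\geq\ord_pD+\min\Big\{0,\ \ord_pk-\frac{m+1}{p-1}\Big\}.
\]

ii) Suppose that $n\equiv1\bmod4$, or that $n\equiv3\bmod4$ and $\ord_2l\geq\ord_2D$. If $\varepsilon=0$, then $\kappa\mid k$.

\head{Proof.} As $\xi$ is complex and $\delta$ is spin, $N$ has a spin$^c$ structure with Todd class $Td(\xi)\hat A(\delta)$. By the integrality theorem \cite[Theorem 26.1.1]{H}, the numbers $\langle(1-e^{-t})^{n-i}Td(\xi)\hat A(\delta),[N]\rangle$ are integers. Below degree $n+1$ we have $\hat A(\delta)=1$. Its term of degree $n+1$ is $\pm(a_jB_j/4j)\beta(\delta)$ if $n=4j-1$, and zero otherwise. Therefore
\[
kT_i(\xi-(n-i)L)\in\Z\quad(i\leq m),\qquad kT_{m+1}(\xi-mL)\pm l\,\frac{a_jB_j}{4j}\in\Z,
\]
the last term being absent for $n\equiv1\bmod4$. The second relation gives i); note that $p\mid D$ implies $(p-1)\mid(m+1)$.

Under the assumption of ii), $kT_i(\xi-(n-i)L)$ is $2$-integral for all $i\leq m+1$. By (2.2), $2^iT_i(\xi-(n-i)L)\equiv\binom di\bmod 2$. So $\binom di$ is even for $\ord_2k<i\leq m+1$, and Vandermonde's identity gives
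\[
\varepsilon\equiv\sum_{i=0}^{m+1}\binom di\binom{m+1}i\equiv\sum_{0\leq i\leq\ord_2k}\binom di\binom{m+1}i\bmod 2 .
\]
The number $m+1$ is divisible by $\kappa/2$. If $\kappa\nmid k$, it follows that $\binom{m+1}i$ is even for $1\leq i\leq\ord_2k$, and so $\varepsilon=1$. $\square$

\medskip

We turn to existence. Let $\Lambda(\xi)$ be the set of pairs $(k,l)$ arising from those $(N,t)\in\Theta$ of type $\xi$ with $H_n(N)=0$. For $n\equiv1\bmod4$ we require in addition that $\delta=0$, so that $N_t$ is stably parallelizable.

\head{Lemma 2.3.} i) If nonempty, $\Lambda(\xi)$ is a subgroup of $\Z^2$.

ii) If $n\equiv3\bmod4$ and $(k,l)\in\Lambda(\xi)$, then $(0,kD)\in\Lambda(\xi)$.

iii) Suppose that $n=7$, or that $n\equiv3\bmod4$ and $d=2$. Then $\Lambda(\xi)$ contains the numbers $(k,l)$ of every $2n$-dimensional pair $(N,t)$ of type $\xi$, whether or not it lies in $\Theta$.

\medskip

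The sum used in i) goes back to \cite{MY} in dimension $6$. Part ii) refines the surgery argument of \cite[Lemma 4.2]{JS}, which loses a factor of $2$ for $n\equiv3\bmod8$. The null-homologous sphere in iii) is familiar from complete intersections \cite{B}.

\head{Proof.} i) Reversing the orientation negates $(k,l)$. Given $N_1$ and $N_2$, embed $\CP^m$ in each by a lift of $\CP^m\subset\CP^\infty$. Both normal bundles have rank $2m+2$ and stable class $\xi-(m+1)L$. They are therefore isomorphic and have a trivial line summand, so there is an orientation reversing isomorphism between them. Use it to glue the complements of the tubular neighbourhoods into a manifold $N$.

There is a cobordism $Y\simeq N_1\cup_{\CP^m}N_2$ from $N_1\sqcup N_2$ to $N$, and $t$ extends over it. The bundle $TY-\xi$ is trivial on the $n$-skeleton $\CP^m$. It vanishes altogether if $\delta_1=\delta_2=0$, because $\widetilde{KO}{}^{-1}(\CP^m)=0$. Thus $N$ has type $\xi$, and $k$ and $l$ add.

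The space $N_t$ is the union of the complements of $n$-spheres in the $(N_i)_t$, glued along an $S^n$-bundle over $S^n$. These three spaces are $(n-1)$-connected, so $(N,t)\in\Theta$. Finally $\chi(N)=2(n+1)-2(m+1)=n+1$, which forces $H_n(N)=0$.

ii) Let $n=4j-1$. Let $\mathcal G\subset[\CP^n,G/O]$ consist of those $f$ such that
\begin{quote}
the stable bundle underlying $f$ is trivial on $\CP^m$, and $f^*H^*(G/O;\Z_2)$ lies in the subring generated by $t^2$.
\end{quote}
This is a subgroup under Whitney sum. The second condition holds for every double $2f$, since $H^*(G/O;\Z_2)$ is cocommutative and so $(2f)^*$ takes values in the squares. Write the primary obstruction of the bundle as $o(f)t^{m+1}$. We claim that $D\in o(\mathcal G)$.

By the Adams conjecture \cite{Q}, for $s\geq2$ and large $e$ the bundle $s^e(\psi^s-1)\omega^j$ lifts to $G/O$. Doubling the lift gives $2s^e(s^{2j}-1)/a_j\in o(\mathcal G)$. The greatest common divisor of the numbers $s^e(s^{2j}-1)$ divides the denominator $a_jD$ of $B_j/4j$ \cite[\S2]{A}. Hence $2D\in o(\mathcal G)$.

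At the prime $2$, the map $\psi^3-1$ lifts to a map $\sigma:BSO\to(G/O)_{(2)}$ \cite[Chapter 5]{MM}. Since $j\geq2$, we have $w_2(\omega^j)=0$, so the total Stiefel--Whitney class of $\omega^j$ is an even power of $1+t$. An odd multiple of $\sigma\circ\omega^j$ therefore comes from $\mathcal G$. So $o(\mathcal G)$ contains an odd multiple of $(3^{2j}-1)/a_j$. As $\ord_2(3^{2j}-1)=3+\ord_2j=\ord_2(a_jD)$, the claim follows.

Let $N$ realize $(k,l)$. Pull back an $f\in\mathcal G$ with $o(f)=D$ along $t:N\to\CP^n$. Sullivan's formula \cite[Chapter 4]{MM} expresses the surgery obstruction of this normal invariant as $\langle v(N)^2\sum_i t^*f^*K_{4i-2},[N]\rangle$, for certain classes $K_{4i-2}\in H^{4i-2}(G/O;\Z_2)$. It vanishes by the definition of $\mathcal G$. We obtain a manifold homotopy equivalent to $N$, of type $\xi$, with numbers $(k,l\pm kD)$. Now apply i).

iii) Let $BO\langle n+1\rangle$ be the $n$-connected cover of $BO$. Surgery below the middle dimension over $\CP^\infty\times BO\langle n+1\rangle$ \cite[\S3]{Kr} makes $(N,t)\in\Theta$ without changing $\xi,k,l$. By Lemma 2.1 and the Whitney trick, every class in $H_n(N)$ is then represented by an embedded sphere. Its normal bundle is stably trivial, so is either trivial or $TS^n$. We claim that it can be taken to be trivial. This is clear for $n=7$.

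For $n\neq7$, represent the composite $S^n\to\CP^m\to N$ by an embedded sphere $S$, which is null-homologous. Suppose that its normal bundle is trivial. Attaching a handle to $N\times[0,1]$ along $S$ gives a compact $(2n+1)$-manifold $Y$ and a map $f:\CP^{m+1}\to Y$. The bundle $f^*TY-\xi$ is pulled back from $S^{n+1}$, so has trivial Stiefel--Whitney classes, as $n+1\neq2,4,8$. By (2.2),
\[
f^*v_{n+1}(Y)=\binom{m+2}{m+1}t^{m+1}\neq0 .
\]
This is impossible because $2(n+1)>\dim Y$. So $S$ has normal bundle $TS^n$, which has order two. Taking the connected sum with a disjoint copy of $S$ proves the claim.

If $H_n(N)\neq0$, choose two spheres with trivial normal bundles that meet transversely in one point. They split off a summand $S^n\times S^n$, and removing it preserves $\xi,k,l$. Repeat until $H_n(N)=0$. $\square$

\section{Circle bundles over $(N,t)\in\Theta$ for odd $n$}

We first recall the invariants that classify the manifolds in question. As in \cite{J}, we then compute them for $N_t$ from the disc bundle of $L$. Put $\theta=1$ if $n=7$, and $\theta=0$ otherwise.

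\subsection{Invariants for $(n-1)$-connected $(2n+1)$-manifolds}

A \textsl{handlebody} $W$ is a $(2n+2)$-disc with $(n+1)$-handles attached. By Wall \cite{W1,W2}, handlebodies are classified by the triples $(H,\lambda,\beta_W)$. Here $\lambda$ is the symmetric intersection form on $H=H_{n+1}(W)$, and $\beta_W:H\to\pi_n(SO)$ is the stable tangent bundle. The only constraint is $\lambda(y,y)\equiv\theta\beta_W(y)\bmod2$.

If $\alpha(M)=0$, then $M\#\Sigma=\partial W$ for some homotopy sphere $\Sigma$ and some handlebody $W$ \cite[Theorem C]{CW}. In this case $H^{n+1}(M)$ is the cokernel of $\lambda:H\to H^*$, and $\beta(M)$ is the class of $\beta_W$. For $n\equiv1\bmod4$ we assume throughout that $\beta(M)=0$.

Classes in $H^{n+1}(W)$ whose restrictions to the boundary are torsion have a rational intersection product. Let $T$ be the torsion subgroup of $H^{n+1}(M)$. If $\beta(M)$ is torsion, define
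\[
q:T\to\Q/2\Z,\qquad q(x)=\tilde x\cdot\tilde x-\theta\,\tilde x\cdot\beta_W,
\]
where $\tilde x\in H^{n+1}(W)$ is any lift of $x$. The following is part of the classification due to Wall \cite{W3} and, for $n=7$, Crowley \cite{C}. We include the gluing argument of \cite{C}.

\head{Lemma 3.1.} i) If $T=0$ and $b\geq1$, then $M\approx P_{b-1}\#S_{0,l}$, where $\beta(M)$ is $l$ times a primitive class.

ii) If $\beta(M)$ is torsion, then $b$ and $(T,q,\beta(M))$ determine $M$ up to almost diffeomorphism.

\head{Proof.} i) The form $\lambda$ is the sum of a unimodular form and a zero form. The first contributes a homotopy sphere to $\partial W$. The second has a basis on which $\beta_W=(l,0,\dots,0)$.

ii) Here $\beta_W$ vanishes on the radical of $\lambda$, which therefore contributes $P_b$. So consider two nondegenerate handlebodies $W_1,W_2$ and an isomorphism $f$ between their boundary invariants. Give
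\[
\widehat H=\{(x,y)\in H_1^*\oplus H_2^*: f[x]=[y]\}
\]
the form $x\cdot x'-y\cdot y'$. It contains $\hat\beta=(\beta_{W_1},\beta_{W_2})$; for $n\equiv1\bmod4$, use integral lifts lying in the images of the $\lambda_i$. Since $f$ preserves $q$, the number $z\cdot z-\theta z\cdot\hat\beta$ is an even integer for all $z\in\widehat H$. In particular the form is integral. It is unimodular because $H_1\oplus H_2$ has index $|T|$.

The corresponding handlebody has a homotopy sphere as boundary. As $H_1$ is primitive in $\widehat H$, this handlebody is obtained from $W_1$ by attaching $(n+1)$-handles. Remove $W_1$ and a tube joining the two boundaries. Turning the handles upside down shows that the rest is a handlebody, with form $H_1^\perp=(H_2,-\lambda_2)$ and tangential invariant $\pm\beta_{W_2}$. It is thus $-W_2$, and $\partial W_1\approx\partial W_2$. $\square$

\head{Example 3.2.} Let $k>0$. For $S_{k,l}$ and $A_{k,l}$, let $\tilde g\in H^*$ be the first element of the basis dual to the zero sections. Its square is $1/k$ and $-(k-1)/k$ respectively. Its restriction $g$ generates $T=\Z_k$, we have $\beta=lg$, and
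\[
q(g)=\frac{1-\theta l}k\ \text{ for }S_{k,l},\qquad q(g)=\frac{1-\theta l}k-1\ \text{ for }A_{k,l}.
\]
So only $l\bmod k$ matters for $n\neq7$, and only $l\bmod 2k$ for $n=7$. The automorphism $-1$ of $H$ shows that the sign of $l$ is immaterial. If $8\mid k$ and $4\mid l$, multiplication by $1+k/2$ carries the invariants of $A_{k,l}$ to those of $S_{k,l}$. Hence
\begin{equation}
S_{k,l}\approx A_{k,l}\qquad(k>0,\ 8\mid k,\ 4\mid l).\tag{3.1}
\end{equation}

\subsection{The manifolds $N_t$}

\head{Lemma 3.3.} Let $(N,t)\in\Theta$ have type $\xi$, with $k\geq0$ and $H_n(N)\cong\Z^{2r}$. Assume that $\beta(N_t)=0$ if $n\equiv1\bmod4$, and that $\ord_2l\geq\ord_2D$ if $n\equiv3\bmod 4$. Then
\[
N_t\approx\begin{cases}P_{2r}\#S_{k,l}&\text{if $k=0$ or $\varepsilon=0$,}\\ P_{2r}\#A_{k,l}&\text{if $k>0$ and $\varepsilon=1$.}\end{cases}
\]
In the first case $\kappa\mid k$.

\head{Proof.} The last assertion is Lemma 2.2 ii). The case $k=0$ follows from (2.1) and Lemma 3.1 i). For $k>0$ it suffices, by Lemma 3.1 ii) and Example 3.2, to show that for any handlebody $W$ with $\partial W=N_t\#\Sigma$,
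\begin{equation}
q(g)=\frac{1-\theta l}k-\varepsilon\bmod 2 .\tag{3.2}
\end{equation}

Let $W_t$ be the disc bundle of $L$, and $X=W_t\cup-W$. This is a closed topological manifold, smooth away from a point. It is obtained from $W_t\simeq N$ by attaching cells of dimension at least $n+1$. The Thom class $U$ of $L$ gives a class in $H^2(X)$ extending $t$, which we again call $t$.

On the smooth part, $\delta'=TX-\xi-L$ is trivial on the $n$-skeleton. Hence $w_{n+1}(\delta')=\theta\beta(\delta')\bmod2$. For $n=7$, the class $\beta(\delta')$ restricts to $lx$ on $W_t$ and to $\beta_W$ on $W$. Applying (2.2) to $\xi+L$ gives
\[
v_{n+1}(X)=\varepsilon t^{m+1}+\theta\beta(\delta').
\]

Choose $z\in H^{n+1}(X)$ restricting to $x$ on $W_t$ and to a lift $\tilde g$ of $g$ on $W$. The relative class $Ut^m$ maps to $kx$ in $H^{n+1}(W_t)$ and pairs with $x$ to give $1$. So $x\cdot x=1/k$ in $W_t$, and $z\cdot t^{m+1}=1$ in $X$. Wu's formula $z\cdot z\equiv z\cdot v_{n+1}(X)$ now reads
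\[
\frac1k-\tilde g\cdot\tilde g\equiv\varepsilon+\theta\Big(\frac lk-\tilde g\cdot\beta_W\Big)\bmod2,
\]
which is (3.2). $\square$

\section{Circle bundles over $(N,t)\in\Theta$ for even $n$}

In this section $n$ is even and $H_n(M)$ is free. We assume that either $M$ is almost parallelizable, or $n\equiv2,4\bmod8$ and $n\geq10$. Lemmas 4.1 and 4.2 recover the part of Wall's classification \cite{W3} that we need.

We use the following result of Haefliger and Wall \cite[Theorem 1]{W2}. In a $3$-connected $(2n+1)$-manifold, possibly with boundary, each class $x\in\pi_{n+1}$ is represented by an embedded sphere. Its normal bundle $\gamma(x)\in\pi_n(SO_n)$ depends only on $x$, and
\begin{equation}
\gamma(x+x')=\gamma(x)+\gamma(x')+\partial\lambda(x,x').\tag{4.1}
\end{equation}
Here $\lambda$ is the intersection pairing with values in $\pi_{n+1}(S^n)=\{0,\eta\}$, and $\partial\eta$ generates the kernel of the stabilization $S:\pi_n(SO_n)\to\pi_n(SO_{n+1})$. Likewise, each class in $\pi_{n+1}$ of a $2$-connected $(2n+2)$-manifold has a well defined normal bundle.

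For $a\in\pi_{n-1}(SO)$ let $E_a$ be the $(n+1)$-disc bundle over $S^n$ with stable class $a$. A sphere representing $y\in\pi_n(M)=H_n(M)$ has tubular neighbourhood $E_{\alpha(y)}$.

\head{Lemma 4.1.} For every $y\in\pi_n(M)$ we have $\gamma(y\circ\eta)=0$.

\head{Proof.} The value may be computed in any manifold containing $E_{\alpha(y)}$ in codimension zero. If $\alpha(y)=0$, use a disc. Otherwise define $u:S^n\to K$ as follows, writing $\nu$ for the Hopf class on the bottom cell of $K$.

For $n\equiv2\bmod8$ take $K=S^{n-2}$ and $u=\eta^2$. Then $u\circ\eta=12\nu$.

For $n\equiv4\bmod 8$ take $K=\Sigma^{n-4}\CP^2$ and $u$ of degree $2$ on the top cell. Then $u\circ\eta=\pm6\nu$, since $\langle\eta,2,\eta\rangle=\{\pm6\nu\}$ \cite{T}.

In both cases $u^*:\widetilde{KO}(K)\to\widetilde{KO}(S^n)$ is onto. In the second case this holds because the top cell gives twice a generator of $\widetilde{KO}(K)\cong\widetilde{KO}(\CP^2)$. So $K$ has a $(2n+1)$-dimensional thickening in which $u$ has neighbourhood $E_{\alpha(y)}$. There the bottom sphere can be pushed off itself, so $\gamma$ is additive on multiples of $\nu$ by (4.1). The group $\pi_n(SO_n)$ is $\Z_4$ in the first case and $\Z_2\oplus\Z_2$ in the second \cite{K2}. Hence $\gamma(u\circ\eta)=0$. $\square$

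\medskip

By (4.1), $S\gamma$ is additive. It gives the normal bundle in $M\times\R$. Its values are stably trivial, so lie in the group generated by $TS^{n+1}$, which is $\Z_2$ for $n\neq6$ and zero for $n=6$. The Hurewicz map $\pi_{n+1}(M)\to H_{n+1}(M)$ is onto, and its kernel consists of the classes $y\circ\eta$. Thus $S\gamma$ defines
\[
\varphi(M)\in\operatorname{Hom}(H_{n+1}(M),\Z_2)=H_n(M)\otimes\Z_2 .
\]

\head{Lemma 4.2.} The triple $(H_n(M),\alpha(M),\varphi(M))$ determines $M$ up to almost diffeomorphism.

\head{Proof.} Take dual bases $y_i$ of $H_n(M)$ and $x_i$ of $H_{n+1}(M)$. Lift $x_1$ to $\pi_{n+1}(M)$. Since $\lambda(x_1,y_1\circ\eta)=\eta$, adding $y_1\circ\eta$ to the lift changes $\gamma$ by $\partial\eta$. So $\gamma(x_1)$ can be made any prescribed $S$-preimage of $\varphi(x_1)$.

Represent $x_1$ and $y_1$ by embedded spheres meeting transversely once. A neighbourhood of their union is a plumbing, determined by $\alpha(y_1)$ and $\gamma(x_1)$ and bounded by a homotopy sphere. Its complement is $(n-1)$-connected and carries the remaining classes, so we can continue there. Join the resulting plumbings by tubes. What is left is a disc, by the $h$-cobordism theorem. Hence the triple determines the complement of a disc in $M$. $\square$

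\head{Lemma 4.3.} Let $M=N_t$ with $(N,t)\in\Theta$. Then $\varphi(M)$ vanishes on $\pi^!(h^\perp)$. If $b$ is even, then $\varphi(M)=0$.

\head{Proof.} Represent $y\in h^\perp=\pi_n(M)$ by an embedded sphere in $N$, and let $a=\alpha(y)$. Since $a=0$ or $n\neq4,8$, we have $w_n(a)=0$. So $y\cdot y$ is even. Subtracting a multiple of $TS^n$ from the normal bundle makes its Euler number zero. Thus $E_a=E'\times D^2$ for some disc bundle $E'$.

The class $\pi^!y$ is represented by the preimage $S^1\times S^n$ of the sphere, which has a neighbourhood $S^1\times E_a$ in $M\times\R$. The complement of this neighbourhood is simply connected. We can therefore add, inside $M\times\R$, a $2$-handle along $S^1\times\{\mathrm{pt}\}$. The result is an $(n-1)$-connected manifold $Y$, in which $\pi^!y$ is spherical.

The standard inclusion $S^1\times D^2\subset\R^3$ embeds $S^1\times E_a$ in $E'\times\R^3$, and this extends over the $2$-handle for one of its two framings. Rotating $D^2$ once along $S^1$ interchanges the framings. So in either case $Y$ embeds in $E_a\times\R$. There every embedded $(n+1)$-sphere has trivial normal bundle, by Lemma 4.1. Hence $\varphi(\pi^!y)=0$.

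We have also seen that $h^\perp$ is an even lattice, so its reduction mod $2$ is an alternating form of dimension $b$. If $h\cdot h$ is even, the radical of this form is the line spanned by $h$, and $b$ is odd. So for even $b$ the number $h\cdot h$ is odd, and $h$ and $h^\perp$ span $H_n(N;\Z_2)$. By Lemma 2.1, $\pi^!(h^\perp)$ then spans $H_{n+1}(M;\Z_2)$, and $\varphi(M)=0$. $\square$

\section{Proofs of the theorems and applications}

\head{Proof of Theorem 1.3.} Let $M\approx N_t$, with $N$ oriented so that $k\geq0$. As $\alpha(M)=0$, the pair $(N,t)$ has a type. For $n\equiv3\bmod4$, the assumption on $\beta(M)$ and (2.1) allow us to choose the type so that $D\mid l$. Lemma 3.3 then shows that $M$ is on the list.

Conversely, replacing $N$ by $N\#(S^n\times S^n)$ raises $r$ by one and preserves $\xi,k,l$. So we may assume $r=0$. We apply Lemmas 2.3 and 3.3 to three varieties.

a) For $\CP^n$ we have $\xi=(n+1)L$, $d=0$, $\varepsilon=1$ and $(k,l)=(1,0)$. So $\Lambda(\xi)$ contains $\Z\times0$, and contains $\Z\times D\Z$ if $n\equiv3\bmod4$. This realizes all the listed $A_{k,l}$ and $S_{0,l}$. Since $4\mid D$, by (3.1) it also realizes the listed $S_{k,l}$ with $8\mid k$.

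b) Let $n\equiv1\bmod4$. The quadric in $\CP^{n+1}$ has $H_n=0$, $\xi=(n+2)L-L^2$, $k=2$, $d=1$ and $\varepsilon\equiv m+2\equiv0$. This realizes $S_{k,0}$ for all even $k$.

c) Let $n\equiv3\bmod8$. A smooth intersection of two quadrics in $\CP^{n+2}$ has $\xi=(n+3)L-2L^2$, $(k,l)=(4,0)$, $d=2$ and $\varepsilon\equiv\binom{m+3}2\equiv0$. So $\Lambda(\xi)\supset4\Z\times4D\Z$. If $k\equiv4\bmod8$, every multiple of $D$ is congruent mod $k$ to a multiple of $4D$. By Example 3.2 this realizes the remaining $S_{k,l}$.

For the last assertion, let $M\approx N_t$ satisfy the condition on the torsion. Lemma 2.2 i) gives $\gcd(D,k)\mid l$, so $\beta(M)=lg$ is divisible by $D$. $\square$

\head{Proof of Theorem 1.4.} Here $m+1=4$ and $D=2^4\cdot3\cdot5$. Let $M\approx N_t$ with $k\geq0$. By Lemma 2.2 i) we have $\gcd(80,k)\mid l$, and $3\mid l$ if $9\mid k$. By (2.1) we can arrange that $80\mid l$, and that $240\mid l$ unless $k\equiv\pm3\bmod9$. Lemma 3.3 and (3.1) show that $M$ is on the list.

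In view of Theorem 1.3, it remains to realize $P_{2r}\#A_{3s,l}$ with $3\nmid s$, $80\mid l$ and $3\nmid l$. As before we may take $r=0$. A smooth intersection of two cubics in $\CP^9$ has type $\xi=10L-2L^3$, for which $d=0$ and $\varepsilon=1$. By Lemma 2.3 iii), $(9,0)\in\Lambda(\xi)$.

Let $F$ be the complex bundle of rank $4$ over $S^8$ generating $\pi_7(U_4)$. Then $c_4(F)=\pm6$, and the underlying stable real bundle is twice a generator. In the projective bundle $\mathbb P(F\oplus\mathbb C^4)$, with $L$ the hyperplane bundle, let $N$ be the zero set of a transverse section of $4L^2$. Stably
\[
TN=\xi'+(F-4)\otimes L,\qquad\xi'=8L-4L^2 .
\]
So $N$ has type $\xi'$. It is dual to $16t^4$, so with a suitable orientation its numbers are $(96,\pm32)$.

Both $\xi$ and $\xi'$ have $p_1=-8t^2$, so they agree in $\widetilde{KO}(\CP^3)=\Z\omega$. Hence $N$ also has type $\xi$, and this change of type alters its number $l$ by a multiple of $96$. By Lemma 2.3 iii), $(96,-l_0)\in\Lambda(\xi)$ for some even $l_0$ prime to $3$. Subtracting this from $11\cdot(9,0)$ gives $(3,l_0)\in\Lambda(\xi)$. Lemma 2.3 then gives
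\[
(3s,\ sl_0+720u)\in\Lambda(\xi)\qquad\text{for all }u\in\Z .
\]
After changing the sign of $l$ if necessary, $l\equiv sl_0\bmod3$. Then $l-sl_0$ is divisible by $6\gcd(40,s)=\gcd(720,6s)$. So $sl_0+720u\equiv l\bmod 6s$ for some $u$. Lemma 3.3 and Example 3.2 finish the proof. $\square$

\head{Proof of Theorem 1.5.} If $M$ is admissible, then $H_n(M)$ is free by Lemma 2.1, and $\varphi(M)=0$ or $b$ is odd by Lemma 4.3. A section of $V\to S^{n+1}$ shows that $\varphi(V)\neq0$ for $n\neq6$. With Lemma 4.2 this gives the necessary conditions in i) and ii).

For the converse, we start from three manifolds with free circle actions:
\begin{quote}
the sphere $S^{2n+1}$;

the Stiefel manifold $V$, with $b=1$ and $\alpha=0$;

the sphere bundle of a complex bundle of rank $m+1$ over $S^n$, with $b=1$ and $\varphi=0$.
\end{quote}
The last includes $P_1$. For $n\equiv2,4\bmod8$ it realizes every $\alpha$, because $\pi_{n-1}(U)\to\pi_{n-1}(SO)$ is onto. Replacing $N$ by $N\#(S^n\times S^n)$ replaces $N_t$ by $N_t\#P_2$ \cite{D}, \cite[Proposition 2.2]{JS}. This proves i).

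For ii), we may more generally add the summand $\partial E_a$ to $N$. By Lemmas 2.1 and 4.3, this adds $(\Z^2,(a,0),0)$ to the triple $(H_n,\alpha,\varphi)$. Indeed, the new $(n+1)$-classes lie in $\pi^!(h^\perp)$, and the old ones are represented by spheres that miss a fibre. Starting from the first and third examples, we obtain all triples with $\varphi=0$.

Suppose that $b$ is odd and that $\varphi\neq0$ lifts to $\ker\alpha$. Choose a primitive lift $y_1\in\ker\alpha$, and extend it to a basis with $\alpha(y_i)=0$ for $i\neq2$. This triple is obtained by starting from $V$. Lemma 4.2 completes the proof. $\square$

\medskip

The obstructions found above already appear among familiar stably parallelizable manifolds.

\head{Corollary 5.1.} i) For even $n\neq6$, both $V$ and $S^n\times S^{n+1}$ admit free circle actions, but their connected sum is not admissible.

ii) For odd $n$, the manifold $S_{4,0}$ is admissible if and only if $n\not\equiv7\bmod8$, and $S_{6,0}$ is admissible if and only if $n\equiv1\bmod4$.

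\head{Proof.} Part i) follows from Lemma 4.3, and existence in ii) from Theorem 1.3. Suppose that $N_t\approx S_{k,0}$ with $k\in\{4,6\}$ and $\kappa\nmid k$. Orient $N$ so that $\langle t^n,[N]\rangle=k$, and choose a type with $l=0$. Then $\varepsilon=1$ by Lemma 2.2. Applying (3.2) with $W$ the disc bundle, suitably oriented, gives $\pm u^2\equiv1-k\bmod 2k$ for some $u$ prime to $k$. This is impossible for $k=4,6$. $\square$

\medskip

In dimension $13$ the homotopy sphere in Definition 1.1 can be dispensed with.

\head{Corollary 5.2.} A $5$-connected $13$-manifold admits a free circle action if and only if its homology is torsion free.

\head{Proof.} Necessity is Lemma 2.1. By Lemma 4.2, a manifold with torsion free homology is diffeomorphic to some $P_r\#\Sigma$. Since we can add $P_2$, it suffices to treat $r=0,1$. The homotopy $13$-spheres form a group of order $3$, and each of them admits a free circle action \cite[Theorem I.10]{Br}. This settles $r=0$.

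For $r=1$, glue two copies of $\Sigma/S^1$ along $\CP^2$, as in Lemma 2.3 i). The total space consists of two copies of $\Sigma$ glued along unknotted $5$-spheres. Since $\pi_5(SO_8)=0$, it is $P_1\#\Sigma\#\Sigma$. Every homotopy $13$-sphere has the form $\Sigma\#\Sigma$. $\square$

\head{Remark 5.3.} Our results leave Problem 1.2 open in the following cases.

\begin{quote}
i) $n\equiv3\bmod4$, $n\geq11$, $\beta(M)$ is not divisible by $D$, and the torsion fails the condition of Theorem 1.3.

ii) $n\equiv2,4\bmod8$, $n\geq10$, $b$ is odd, and $\varphi(M)$ does not lift to $\ker\alpha(M)$.

iii) $n\equiv0,1\bmod8$ or $n=4$, and $M$ is not almost parallelizable.
\end{quote}

\noindent Case i) contains admissible manifolds for every such $n$. The sphere bundle over $S^{n+1}$ given by a generator of $\pi_n(U_{m+1})$ has a free circle action and $H^{n+1}\cong\Z_{m!}$. Its class $\beta$ is $2/a_j$ times a generator, so is not divisible by $3$, whereas $3\mid D$. Hence the divisibility conditions of \cite{J} and \cite{JS} do not extend to arbitrary torsion in any dimension with $n\equiv3\bmod4$ and $n\geq7$.

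\end{document}
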